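\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,dsfont,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\tr}{\mathrm{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\one}{\mathds{1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{Quasiprobability decompositions with optimal sampling overhead from a single ancilla qubit}
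\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The quasiprobability method removes the bias caused by hardware noise, at a sampling cost set by the $\gamma$-factor of each gate. The Stinespring algorithm of Piveteau, Sutter and Woerner lowers this cost using circuits with one ancilla qubit, but it comes without guarantees. In this work, we give a variant that provably converges on noisy hardware. If the ancilla is measured once, it cancels any weak gate noise with a $\gamma$-factor that is optimal to first order, even in comparison with arbitrarily many ancillas. We also determine the price of a small ancilla that is discarded. For system dimension $d$ and ancilla dimension $2\le r\le d/2$, the $\gamma$-factor grows by a factor of exactly $2d/r-1$ in the worst case. For unital channels the dimension plays no role: the worst-case $\gamma$-factor is $1+\Theta(1/r)$, and it is at most $19/2$ with no ancilla at all.
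\end{abstract}

\section{Introduction}
A quantum processor without error correction returns biased results. Error mitigation removes this bias from expectation values by spending additional runs instead of encoding the qubits. In the \emph{quasiprobability method}~\cite{TBG17,EBL18}, each ideal gate is written as a real linear combination of operations that the hardware can execute. The sum of the absolute values of the coefficients is the \emph{$\gamma$-factor} of this \emph{quasiprobability decomposition} (QPD). Every gate multiplies the required number of runs by $\gamma^2$, so the number of gates within reach is roughly proportional to $1/(\gamma-1)$.

The $\gamma$-factor depends on which operations are admitted. If all channels are available without noise, the optimal value for a trace-preserving map is its diamond norm~\cite{JWW21,RTG21}. The same holds if measurement outcomes may change the sign of the estimator~\cite{ZZZW23}. Noisy operations were studied in~\cite{Takagi21,Jin25}. The optimal channels can, however, require as many ancilla qubits as there are data qubits. Piveteau, Sutter and Woerner~\cite{PSW22} therefore proposed the \emph{Stinespring algorithm}. It decomposes the error of a gate into channels of Kraus rank two, runs each with one ancilla qubit, and then treats the error of these circuits in the same way. In simulations it substantially improves on the basis of~\cite{EBL18}. Its authors left open whether the rank constraint increases $\gamma$, whether the iteration converges, and which $\gamma$-factor it reaches.

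Small ancillas have also been studied outside error mitigation. One ancilla qubit implements any channel if it is measured repeatedly with feed-forward~\cite{LV01}, a capability that we do not assume. For a single round, Kotowski and Kotowski~\cite{KK26} recently showed that a unital channel in dimension $d$ can be simulated by postselection with probability $\Omega(\min\{1,r/\log d\})$ using an ancilla of dimension $r$, and that this is optimal. Read as a QPD, their protocol has $\gamma=O(\log d)$ for one ancilla qubit. Without any ancilla, Mendl and Wolf~\cite{MW09} proved that every unital channel has a QPD into unitaries. The best general bound known to us is $\gamma\le2d^2-3$, which follows from~\cite{Watrous09}.

In this work we answer the three questions of~\cite{PSW22} and improve these bounds. Section~\ref{sec:exact} shows that the rank constraint costs a factor of exactly $2d/r-1$ in the worst case, and gives a decomposition in closed form. Section~\ref{sec:dimfree} shows that a semidefinite program (SDP) determines the rank-constrained $\gamma$-factor of every map up to a universal constant. In particular, negative coefficients remove the dependence on $d$ for all unital channels. Section~\ref{sec:algo} proves convergence on noisy hardware and contains the main result for error mitigation, Theorem~\ref{thm:gate}. With one measured ancilla, a gate with worst-case entanglement infidelity $\varphi$ can be corrected with $\gamma=1+2\varphi$ up to higher-order terms. This matches the lower bound for unlimited ancillas, which the operations used in~\cite{PSW22} in general cannot reach.

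\section{Quasiprobability method}
We consider Hermitian-preserving linear maps on the $d\times d$ matrices. A QPD of such a map $\cF$ is a finite sum $\cF=\sum_ia_i\cG_i$ with real $a_i$, and its $\gamma$-factor is $\sum_i|a_i|$. One samples $i$ with probability $|a_i|/\gamma$, executes $\cG_i$, and multiplies the final outcome by $\gamma\,\mathrm{sgn}(a_i)$. This gives an unbiased estimator of any expectation value.

Let $R=\C^r$ be the ancilla. For operators $X,Y:\C^d\to\C^d\otimes R$ we write
\[
[X;Y](\rho)=\tfrac12\tr_R[X\rho Y^\dagger+Y\rho X^\dagger],\qquad [X]=[X;X].
\]
We set $\cM(E,\sigma)(\rho)=\tr[E\rho]\,\sigma$ and $\omega=\one/d$. The completely depolarizing channel $\cD=\cM(\one,\omega)$ is a mixture of unitaries. A map is \emph{trace-scaling with factor $f$} if $\cF^\dagger(\one)=f\one$. We write $\Theta\ge\cF$ if $\Theta-\cF$ is completely positive (CP). For a CP map $\Theta=\sum_a[L_a]$ we define
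\[
\mu(\Theta)=\Big\lVert\sum_aL_a^\dagger L_a\Big\rVert,\qquad
\nu(\Theta)=\Big\lVert\sum_aL_aL_a^\dagger\Big\rVert=\norm{\Theta(\one)},
\]
where $\norm{\cdot}$ is the spectral norm. A channel has $\mu=1$ and $1\le\nu\le d$, with $\nu=1$ exactly if it is unital.

Two decomposition sets will be used.
\begin{enumerate}
\item \emph{The ancilla is discarded.} This gives the channels $[V]$ with $V:\C^d\to\C^d\otimes R$ an isometry, i.e., those of Kraus rank at most $r$. Their convex hull is $\sC_r$. The algorithm of~\cite{PSW22} uses $r=2$.
\item \emph{One ancilla qubit is measured,} and the outcome may flip the sign of the estimator, as in~\cite{MF21,ZZZW23}. This gives the \emph{signed instruments} $[K_0]\pm[K_1]$ with $K_0^\dagger K_0+K_1^\dagger K_1=\one$. Their convex hull is $\sS\supseteq\sC_2$.
\end{enumerate}
Both hulls are compact and invariant under composition with unitaries. The smallest $\gamma$-factors of $\cF$ over these sets are denoted $\gamma_r(\cF)$ and $\gamma_\sS(\cF)$. They are norms on the linear spans of the respective sets, and both are at least $\norm{\cF}_\diamond$.

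\begin{theorem}[Unconstrained decomposition~\cite{RTG21,Choi75}]\label{thm:diamond}
Every trace-scaling $\cF$ can be written as $a_+\Phi_+-a_-\Phi_-$ with channels $\Phi_\pm$, $a_\pm\ge0$ and $a_++a_-=\norm{\cF}_\diamond$. Every channel is a mixture of channels of Kraus rank at most $d$. Hence $\gamma_d(\cF)=\norm{\cF}_\diamond$.
\end{theorem}

\section{Rank-constrained channel decomposition}\label{sec:exact}
Assumption~B.1 of~\cite{PSW22} states that the rank constraint does not change the optimal $\gamma$-factor. By Theorem~\ref{thm:diamond} this is true for $r\ge d$. For systems of qubits, every other case with an ancilla satisfies $2\le r\le d/2$.

\begin{theorem}[Price of the rank constraint]\label{thm:exact}
For $2\le r\le d/2$,
\[
\max_{\cF\neq0\ \text{trace-scaling}}\frac{\gamma_r(\cF)}{\norm{\cF}_\diamond}=\frac{2d}{r}-1 .
\]
\end{theorem}

For two-qubit gates with one ancilla the ratio is $3$. The proof selects a random subset of the Kraus operators, as do the partition protocols of~\cite{KK26}. Where those protocols declare failure, we complete the operation by a measure-and-prepare map that a second circuit subtracts again.

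Call a state \emph{admissible} if it equals $\tr_R[P]/d$ for a projector $P$ of rank $d$ on $\C^d\otimes R$. The choice $P=\one\otimes|0\rangle\langle0|$ shows that $\omega$ is admissible.

\begin{lemma}[Completion]\label{lem:complete}
Let $r\ge2$ and let $X:\C^d\to\C^d\otimes R$ satisfy $\norm{X}\le1$.
\begin{enumerate}
\item[(a)] If $\sigma,\sigma'$ are admissible and $0\le E\le\one$, then $\cM(E,\sigma)+\cM(\one-E,\sigma')\in\sC_r$.
\item[(b)] There is an admissible $\sigma$ with $[X]+\cM(\one-X^\dagger X,\sigma)\in\sC_r$.
\item[(c)] There is an admissible $\tau$ with $[X]+\cM\big(\one-X^\dagger X,\frac{r\omega-\tau}{r-1}\big)\in\sC_r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $z_1,\dots,z_d$ be independent uniform signs and let $s$ be uniform in $\mathbb Z_d$. Indices are taken modulo $d$.

(a) Let $P,P'$ be the projectors belonging to $\sigma,\sigma'$. By the singular value decomposition, their ranges have orthonormal bases $(u_i)$ and $(v_i)$ with $u_i^\dagger v_j=0$ for $i\ne j$. Diagonalize $E=\sum_ic_ie_ie_i^\dagger$. Let $w_i$ be $u_{i+s}$ with probability $c_i$, and $v_{i+s}$ otherwise. The $w_i$ are always orthonormal, so $V=\sum_iz_iw_ie_i^\dagger$ is an isometry. The signs remove all cross terms, and $\Ex\,w_iw_i^\dagger=(c_iP+(1-c_i)P')/d$. Thus $\Ex[V]$ is the stated map.

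(b), (c) Write the identity on $\C^d\otimes R$ as a sum $P_0+\dots+P_{r-1}$ of orthogonal projectors of rank $d$ with $P_0X=X$. Fix $j\ge1$ and an orthonormal basis $(u_i)$ of the range of $P_j$. Diagonalize $\one-X^\dagger X=\sum_ic_ie_ie_i^\dagger$. Then $V=X+\sum_iz_i\sqrt{c_i}\,u_{i+s}e_i^\dagger$ is an isometry, and
\[
\Ex[V]=[X]+\cM(\one-X^\dagger X,\tr_R[P_j]/d).
\]
This is (b). Averaging over $j=1,\dots,r-1$ gives (c) with $\tau=\tr_R[P_0]/d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
For the upper bound, Theorem~\ref{thm:diamond} allows us to consider only channels $\Phi=\sum_{j=1}^d[K_j]$. For a subset $S\subset\{1,\dots,d\}$ of size $r$, stack the operators $K_j$, $j\in S$, into a contraction $X_S$. Put $E_S=X_S^\dagger X_S=\sum_{j\in S}K_j^\dagger K_j$, and let $\sigma_S$ be given by Lemma~\ref{lem:complete}(b). For a uniformly random pair $(S,T)$ of disjoint $r$-subsets, the maps
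\[
\Psi_+=\Ex\big([X_S]+\cM(\one-E_S,\sigma_S)\big),\qquad
\Psi_-=\Ex\big(\cM(\one-E_S,\sigma_S)+\cM(E_S,\sigma_T)\big)
\]
lie in $\sC_r$. Let $\Lambda=\Ex\,\cM(\one-E_S,\sigma_S)$. Then $\Psi_+=\frac rd\Phi+\Lambda$. Conditioned on $T$, the mean of $E_S$ is $\frac r{d-r}(\one-E_T)$, so $\Psi_-=\frac d{d-r}\Lambda$. Eliminating $\Lambda$ yields
\begin{equation}\label{eq:closed}
\Phi=\frac dr\,\Psi_+-\Big(\frac dr-1\Big)\Psi_- .
\end{equation}

For the lower bound, every $\cG\in\sC_r$ satisfies $0\le\cG(\one)\le r\one$, because Kraus operators of channels are contractions. If a channel $\Phi$ equals $a\cG_+-(a-1)\cG_-$ with $\cG_\pm\in\sC_r$ and $a\ge1$, then $\nu(\Phi)\le ar$. Therefore
\begin{equation}\label{eq:lower}
\gamma_r(\Phi)\ge\frac{2\nu(\Phi)}r-1 .
\end{equation}
The reset channel $\cR=\cM(\one,|0\rangle\langle0|)$ has $\nu(\cR)=d$ and $\norm{\cR}_\diamond=1$.
\end{proof}

\section{Dimension-independent decompositions}\label{sec:dimfree}
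The bound~\eqref{eq:lower} comes from non-unitality, which also obstructs simulation by postselection~\cite{KK26}. For QPDs it turns out to be the only obstruction, up to a constant. Define
\begin{equation}\label{eq:beta}
\beta_r(\cF)=\min\Big\{\mu(\Theta)+\frac{\nu(\Theta)}r\ :\ \Theta\ge\cF,\ \Theta\ge-\cF\Big\}.
\end{equation}
This is a norm, and it is an SDP in the Choi matrix of $\Theta$. In contrast, deciding whether a channel lies in $\sC_1$ is NP-hard~\cite{LW20}.

\begin{theorem}[SDP for the rank-constrained $\gamma$-factor]\label{thm:sdp}
The following bounds hold in every dimension.
\begin{enumerate}
\item[(a)] For every Hermitian-preserving $\cF$, we have $\frac13\beta_1(\cF)\le\gamma_\sS(\cF)\le\beta_1(\cF)$.
\item[(b)] If $\cF$ is trace-scaling with factor $f$ and $r\ge2$, then $\frac12\beta_r(\cF)\le\gamma_r(\cF)\le|f|+\frac{2r}{r-1}\beta_r(\cF)$.
\item[(c)] If in addition $\cF(\one)=f\one$, then $\frac12\beta_1(\cF)\le\gamma_1(\cF)\le|f|+\frac{17}4\beta_1(\cF)$.
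\end{enumerate}
\end{theorem}
Since $|f|\le\beta_r(\cF)$, part (b) determines $\gamma_r$ within a factor of $10$. For channels we obtain a sharper statement.

\begin{theorem}[Channels]\label{thm:channels}
Let $\Phi$ be a channel, $\nu=\norm{\Phi(\one)}$ and $r\ge2$. Then
\[
\frac{2\nu}r-1\le\gamma_r(\Phi)\le1+\min\Big\{\frac{2(r+\nu)}{r-1},\frac{26\nu}r\Big\}.
\]
If $\Phi$ is unital, then $\gamma_\sS(\Phi)\le2$ and $\gamma_1(\Phi)\le19/2$. For every $r\ge1$, the supremum of $\gamma_r$ over the unital channels of all dimensions lies between $1+\frac1{3r}$ and $1+\frac{26}r$. For $r=1$ it is at least $3$.
\end{theorem}

This does not contradict the optimality of $\log d$ in~\cite{KK26}. A postselected simulation delivers the output state itself, whereas a QPD only reproduces expectation values.

\subsection{Decomposition into pairs of isometries}
Our main tool is the noncommutative Grothendieck inequality. A link between the commutative inequality and mixtures of unitaries was pointed out in~\cite{YDX12}.

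\begin{theorem}[Pisier~\cite{Pisier78}, Haagerup~\cite{Haagerup85}]\label{thm:gt}
Let $W$ be a sesquilinear form on the complex matrices of a fixed size, with $|W(A,B)|\le1$ for all contractions $A,B$. For finite families $(x_i)$ and $(y_i)$,
\[
\Big|\sum_iW(x_i,y_i)\Big|\le
\Big(\Big\lVert\sum_ix_i^\dagger x_i\Big\rVert+\Big\lVert\sum_ix_ix_i^\dagger\Big\rVert\Big)^{1/2}
\Big(\Big\lVert\sum_iy_i^\dagger y_i\Big\rVert+\Big\lVert\sum_iy_iy_i^\dagger\Big\rVert\Big)^{1/2}.
\]
\end{theorem}
The constant is Haagerup's. Rectangular matrices are covered by viewing them as a corner of the square matrices. The ancilla enters through the following observation. If $\Theta=\sum_a[L_a]$ and $y_{aj}=L_a\otimes|j\rangle/\sqrt r$ for $j=1,\dots,r$, then
\begin{equation}\label{eq:lift}
\sum[y_{aj}]=\Theta,\qquad\sum y_{aj}^\dagger y_{aj}=\Theta^\dagger(\one),\qquad\sum y_{aj}y_{aj}^\dagger=\frac{\Theta(\one)}r\otimes\one_R .
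\end{equation}

\begin{lemma}\label{lem:pairs}
Let $r\ge1$. Every Hermitian-preserving $\cF$ equals $\beta_r(\cF)\,\Ex[A;B]$ for a random pair of isometries $A,B:\C^d\to\C^d\otimes R$ taking finitely many values.
\end{lemma}
\begin{proof}
The convex hull of the maps $[A;B]$ is compact and symmetric about zero. By the separation theorem it suffices to show $w(\cF)\le\beta_r(\cF)$ for every real linear functional $w$ that is at most $1$ on this hull.

Extend $w$ complex-linearly to all maps and put $W(A,B)=w(\rho\mapsto\tr_R[A\rho B^\dagger])$, so that $\mathrm{Re}\,W(A,B)=w([A;B])$. Every contraction is a mixture of isometries, and phases can be absorbed into $A$. Hence $|W|\le1$ on contractions.

Let $\Theta$ be optimal in~\eqref{eq:beta}. Apply~\eqref{eq:lift} to the two CP maps $(\Theta\pm\cF)/2$. This gives operators $y_i$ and signs $s_i$ with $\cF=\sum_is_i[y_i]$ and $\norm{\sum y_i^\dagger y_i}+\norm{\sum y_iy_i^\dagger}=\beta_r(\cF)$. Theorem~\ref{thm:gt} now yields $w(\cF)=\sum_iW(s_iy_i,y_i)\le\beta_r(\cF)$.
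\end{proof}

\subsection{From pairs of isometries to circuits}
\begin{proof}[Proof of Theorem~\ref{thm:sdp}]
For the lower bounds, take a QPD $\cF=\sum_ia_i\cG_i$ and insert $\Theta=\sum_i|a_i|\cG_i$ into~\eqref{eq:beta}. In case (a), first replace each $[K_0]-[K_1]$ by $[K_0]+[K_1]$. Then $\mu(\Theta)=\gamma$, and $\nu(\Theta)\le r\gamma$, or $\nu(\Theta)\le2\gamma$ in case (a).

For the upper bounds, let $A,B$ be isometries and put $K_\pm=(A\pm B)/2$ and $E_\pm=K_\pm^\dagger K_\pm$. Then
\begin{equation}\label{eq:polar}
[A;B]=[K_+]-[K_-],\qquad E_++E_-=\one .
\end{equation}
For $r=1$ this is a signed instrument, so (a) follows from Lemma~\ref{lem:pairs}.

For (b), Lemma~\ref{lem:complete}(c) and (a) provide admissible states $\tau_\pm$ such that
\[
\Psi_\pm=[K_\pm]+\cM\Big(E_\mp,\frac{r\omega-\tau_\pm}{r-1}\Big),\qquad
\Xi_\pm=\cM(E_\mp,\tau_\pm)+\cM(E_\pm,\omega)
\]
lie in $\sC_r$. The sum $\Psi_\pm+\Xi_\pm/(r-1)$ differs from $[K_\pm]$ by a map of the form $\cM(E,\omega)$. Composing with $\id-\cD$ from the left annihilates such maps and fixes differences of channels. Thus
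\[
(\id-\cD)\circ[A;B]=\Psi_+-\Psi_-+\frac{\Xi_+-\Xi_-}{r-1},
\]
which has $\gamma_r\le2r/(r-1)$. Since $\cF=f\cD+(\id-\cD)\circ\cF$, Lemma~\ref{lem:pairs} gives (b). Part (c) needs a different completion and is proved in Appendix~\ref{app:unitary}.
\end{proof}

To obtain $\gamma$-factors close to $1$ we need one more ingredient. It is proved in Appendix~\ref{app:dom} with the truncation method of Haagerup and Musat~\cite{HM07}.

\begin{lemma}[Domination]\label{lem:dom}
Let $\Theta$ be CP, $r\ge2$ and $t=\mu(\Theta)+\nu(\Theta)/r$. There is $\Psi\in\sC_r$ such that $\Theta'=t\Psi-\Theta$ is CP and $\nu(\Theta')\le4\nu(\Theta)+2\mu(\Theta')$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:channels}]
The lower bound is~\eqref{eq:lower}. Choosing $\Theta=\Phi$ gives $\beta_r(\Phi)\le1+\nu/r$. With Theorem~\ref{thm:sdp} this yields the first upper bound and the values $2$ and $19/2$.

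Put $\lambda=\nu/r$. By Lemma~\ref{lem:dom}, $\Phi=(1+\lambda)\Psi-\lambda\Phi'$, where $\Psi\in\sC_r$ and $\Phi'$ is a channel with $\nu(\Phi')\le4r+2$. The first upper bound gives $\gamma_r(\Phi')\le1+(10r+4)/(r-1)\le25$. Hence $\gamma_r(\Phi)\le1+26\lambda$. The lower bounds for unital channels are proved in Appendix~\ref{app:lower}.
\end{proof}

\section{Stinespring algorithm}\label{sec:algo}
We now let the circuits be noisy. Following~\cite{PSW22}, a noise oracle returns the map $\cN(\cG)$ that the hardware executes when asked for a low-rank channel or a signed instrument $\cG$. This map includes compilation errors and is assumed to be known exactly. If $\cG$ is requested with a discarded ancilla, $\cN(\cG)$ is a channel. We assume no further structure.

\subsection{The algorithm}
The input is a map $\delta_0$ together with an ideal QPD of $\gamma$-factor $c_0$. Round $k=0,1,\dots$ consists of three steps.
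\begin{enumerate}
\item Decompose $\delta_k=\sum_ia_{ki}\cG_{ki}$, using the given QPD if $k=0$.
\item Add the terms $a_{ki}\,\cN(\cG_{ki})$ to the output.
\item Set $\delta_{k+1}=\sum_ia_{ki}\big(\cG_{ki}-\cN(\cG_{ki})\big)$.
\end{enumerate}
For $k\ge1$, Step 1 can be carried out with $\gamma$-factor at most $\Gamma\norm{\delta_k}_*$, where the norm and the constant are taken from any row of Table~\ref{tab:routines}. We define the error parameter of the hardware as
\[
\theta=\Gamma\,\sup_{\cG}\norm{\cN(\cG)-\cG}_* .
\]

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|l|}
\hline
ancilla & $\norm{\cdot}_*$ & $\Gamma$ & source\\
\hline
discarded, $2\le r\le d/2$ & $\norm{\cdot}_\diamond$ & $2d/r-1$ & Theorem~\ref{thm:exact}\\
discarded, $r\ge d$ & $\norm{\cdot}_\diamond$ & $1$ & Theorem~\ref{thm:diamond}\\
measured, $d$ a power of two & $\norm{\cdot}_\diamond$ & $2d-1$ & see text\\
discarded, $r\ge2$ & $\beta_r$ & $2r/(r-1)$ & Theorem~\ref{thm:sdp}(b), $f=0$\\
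measured & $\beta_1$ & $1$ & Theorem~\ref{thm:sdp}(a)\\
\hline
\end{tabular}
\caption{Decompositions available for Step 1. The first three are explicit. The last two are independent of $d$ and were obtained by duality.}
\label{tab:routines}
\end{table}

For the third row, split $\delta=(\id-\cD)\circ\delta+\cM(E,\omega)$ with $E=\delta^\dagger(\one)$. The first part is trace-scaling and costs at most $2(d-1)\norm{\delta}_\diamond$ by the first two rows with $r=2$. The second costs at most $\norm{E}\le\norm{\delta}_\diamond$. Indeed, for $\norm{E}\le1$ it is the signed instrument with Kraus operators $\sqrt{(\one\pm E)/2}$, followed by $\cD$.

\begin{theorem}[Convergence]\label{thm:conv}
If $\theta<1$, then $\norm{\delta_k}_*\le\theta^kc_0/\Gamma$ for $k\ge1$. For every $\xi>0$, the map $\delta_0$ has an exact QPD into finitely many $\cN(\cG_{ki})$ with $\gamma\le c_0/(1-\theta)+\xi$.
\end{theorem}
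\begin{proof}
Let $c_k=\sum_i|a_{ki}|$. Then $c_{k+1}\le\Gamma\norm{\delta_{k+1}}_*\le\theta c_k$. This proves the first claim and gives $\sum_kc_k\le c_0/(1-\theta)$. After $k$ rounds the output equals $\delta_0-\delta_k$, and $\delta_k$ is the sum of all later terms. The span of all $\cN(\cG_{ki})$ is finite-dimensional, so finitely many of them form a basis of it. Expand $\delta_k$ in this basis. The coefficients tend to zero with $k$.
\end{proof}

For two-qubit gates with a discarded ancilla, the iteration thus converges whenever every circuit has diamond norm error at most some $\eta<1/3$. Step 1 then needs only an SDP, the reduction to Kraus rank $d$, and formula~\eqref{eq:closed}, so no non-convex search remains. The algorithm of~\cite{PSW22} also refits all coefficients in each round to minimize the diamond norm error. Without a budget on $\gamma$ this can only lower the error. Hence that algorithm also contracts its error by $3\eta$ per round once~\eqref{eq:closed} replaces its heuristic step.

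\subsection{Sampling overhead of a noisy gate}
Let the hardware's version of a unitary gate $\cU$ be $\cE\circ\cU$, where $\cE=\sum_i[K_i]$ is a channel. We define
\[
\varphi=\max_\rho\Big(1-\sum_i|\tr[\rho K_i]|^2\Big),\qquad
\chi=\norm{\cE(\one)-\one},\qquad
\eps=\max\{\norm{\cE-\id}_\diamond,\chi\}.
\]
The maximum is over states. Thus $\varphi$ is the largest value of $1-\langle\psi|(\cE\otimes\id)(\psi)|\psi\rangle$ over pure states $\psi$, and $\varphi\le\eps/2$. All constants in the $O(\cdot)$ notation below are independent of $d$, $r$, $\cE$ and $\cN$.

\begin{theorem}[Optimal overhead]\label{thm:gate}
If $\theta\le1/2$, then $\cU$ has an exact QPD into $\cE\circ\cU$ and finitely many $\cN(\cG)$ with
\begin{align}
\gamma&\le1+2\varphi+O(\eps\sqrt\theta)&&\text{for one measured ancilla qubit,}\label{eq:meas}\\
\gamma&\le1+2\varphi+\tfrac2r(\varphi+\chi)+O(\eps\sqrt\theta)&&\text{for a discarded ancilla of dimension }r\ge2.\label{eq:disc}
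\end{align}
Conversely, suppose that $\cN(\cG)=\cE\circ\cG$ for all $\cG$ and that $\eps<1$. Then one can take $\theta=O(\eps)$, and every QPD of $\cU$, even with arbitrarily many measured ancillas, has
\begin{equation}\label{eq:opt}
\gamma\ge1+2\varphi-\frac{\eps^2}{1-\eps}.
\end{equation}
\end{theorem}

The converse uses the hardware model of Takagi~\cite{Takagi21} and the known diamond norm bound~\cite{JWW21,RTG21}. In that model~\eqref{eq:meas} is optimal up to $O(\eps^{3/2})$ for every noise channel. The upper bounds hold for any oracle, and the correction circuits may be far noisier than the gate. For unital noise, a discarded ancilla loses at most a factor $1+1/r$ in the leading term of $\gamma-1$.

The proof rests on the fact that a \emph{weak} dissipative step needs only one ancilla qubit, however many jump operators it has. We write $\ad_H(\rho)=H\rho-\rho H$. The following lemma is proved in Appendix~\ref{app:weak}.

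\begin{lemma}[Weak jumps]\label{lem:weak}
Let $H$ be Hermitian with $\norm{H}\le\kappa$, and let $\Theta_\pm$ be CP with $\mu(\Theta_\pm),\nu(\Theta_\pm)\le\kappa$. Put $Q=\Theta_+^\dagger(\one)+\Theta_-^\dagger(\one)$. Then
\[
\id+\iu\,\ad_H+\Theta_+-\Theta_--[Q;\one]=\cG+\Delta
\]
with $\cG\in\sS$ and $\beta_1(\Delta)=O(\kappa^2)$. If $\Theta_-=0$, then $\cG\in\sC_2$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:gate}]
\emph{Step 1: normal form of the noise.} For $c_i\in\C$ put $L_i=K_i-c_i\one$, $\Theta=\sum_i[L_i]$ and $Q=\sum_iL_i^\dagger L_i$. The function $\tr[\rho Q]$ is linear in $\rho$ and convex in $c$. For fixed $\rho$ its minimum is $1-\sum_i|\tr[\rho K_i]|^2$, attained at $c_i=\tr[\rho K_i]$. By the minimax theorem we can choose $c$ with $\mu(\Theta)=\norm{Q}=\varphi$. Commutators do not depend on $c$, so $\Theta(\one)-Q=\cE(\one)-\one$ and $\nu(\Theta)\le\varphi+\chi$.

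Expanding $K_i=c_i\one+L_i$ gives $\cE-\id=\Theta+2[G;\one]$ for some matrix $G$. Trace preservation forces $G+G^\dagger=-Q$. Hence, for some Hermitian $H$,
\begin{equation}\label{eq:normal}
\cE-\id=-\iu\,\ad_H+\Theta-[Q;\one].
\end{equation}
It follows that $\norm{\ad_H}_\diamond\le\eps+2\varphi\le2\eps$. Applying $\ad_H$ to $uv^\dagger$ for eigenvectors $u,v$ shows that the eigenvalues of $H$ differ by at most $2\eps$. After adding a multiple of $\one$ we have $\norm{H}\le\eps$.

\emph{Step 2: ideal decompositions.} For $s\ge0$ let $\cF_s=\id-s(\cE-\id)$. For a measured ancilla put $B=\sqrt{\varphi\one-Q}$. This completes the jump operators, as is done for sign-reweighted quantum trajectories in~\cite{DLAM23}. Since $Q+2B^2=2\varphi\one-Q$,
\[
\cF_s=2s\varphi\,\id+\Big(\id+\iu s\,\ad_H+s[B]-s(\Theta+[B])-s[Q+2B^2;\one]\Big).
\]
Lemma~\ref{lem:weak} applies to the bracket with $\Theta_+=s[B]$, $\Theta_-=s(\Theta+[B])$ and $\kappa=O(s\eps)$. Theorem~\ref{thm:sdp}(a) bounds the cost of the remainder. With $t=\varphi$ we obtain
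\begin{equation}\label{eq:Fs}
\gamma_\sS(\cF_s)\le1+2st+O(s^2\eps^2).
\end{equation}

For a discarded ancilla let $t=\mu(\Theta)+\nu(\Theta)/r\le\varphi+(\varphi+\chi)/r$. Write $\Theta=t\Psi-\Theta'$ as in Lemma~\ref{lem:dom}. Then $Q'=\Theta'^\dagger(\one)=t\one-Q$, and
\[
\cF_s=st(\id-\Psi)+\Big(\id+\iu s\,\ad_H+s\Theta'-s[Q';\one]\Big).
\]
We have $\mu(\Theta')\le t$ and $\nu(\Theta')\le4(\varphi+\chi)+2t$, so Lemma~\ref{lem:weak} applies with $\Theta_-=0$ and $\kappa=O(s\eps)$. The remainder $\Delta$ is a difference of trace-preserving maps. Theorem~\ref{thm:sdp}(b) gives $\gamma_r(\Delta)\le4\beta_1(\Delta)$. Hence~\eqref{eq:Fs} holds for $\gamma_r$ with this $t$.

\emph{Step 3: noisy circuits.} The cases $\eps=0$ and $\theta=0$ are trivial. For $0<p\le1$ and $s=(1-p)/p$ we have the identity
\[
\cU=(1-p)\,\cE\circ\cU+p\,\cF_s\circ\cU .
\]
The first term is the noisy gate itself. We run the algorithm on the second term. If $\eps<\sqrt\theta$, choose $p=\eps/\sqrt\theta$. Theorem~\ref{thm:conv}, the bound~\eqref{eq:Fs} and $1/(1-\theta)\le1+2\theta$ give
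\[
\gamma\le1-p+(1+2\theta)\big(p+2t+O(\eps^2/p)\big)+\xi=1+2t+O(\eps\sqrt\theta),
\]
where we used $t=O(\eps)$ and took $\xi=\eps\sqrt\theta$. If $\eps\ge\sqrt\theta$, choose $p=1$. Then $\cF_s=\id$ and $\gamma\le1+2\theta+\xi\le1+3\eps\sqrt\theta$.

\emph{Step 4: converse.} By~\eqref{eq:normal} and inequality~\eqref{eq:cs} in Appendix~\ref{app:weak}, there is $\Xi\ge\pm(\cE-\id)$ with $\mu(\Xi),\nu(\Xi)=O(\eps)$. Let $|\cG|$ be $\cG$ with all signs made positive. Then $\Xi\circ|\cG|\ge\pm(\cE-\id)\circ\cG$, so the last two rows of Table~\ref{tab:routines} give $\theta=O(\eps)$.

A QPD of $\cU$ in this model is a QPD of $\cE^{-1}\circ\cU$ into maps of diamond norm at most $1$. Hence $\gamma\ge\norm{\cE^{-1}}_\diamond$. By the Neumann series, $\cE^{-1}$ differs from $2\,\id-\cE$ by at most $\eps^2/(1-\eps)$. The latter map sends the worst-case state $\psi$ to an operator of unit trace whose expectation in $\psi$ is $1+\varphi$. This operator has trace norm at least $1+2\varphi$.
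\end{proof}

For fixed $d$, the remainders $\Delta$ can instead be decomposed with the first three rows of Table~\ref{tab:routines}. This avoids the duality argument and only changes the constant in $O(\eps\sqrt\theta)$.

\subsection{Comparison with the original algorithm}
The following example shows that~\eqref{eq:meas} cannot be reached by tuning the algorithm of~\cite{PSW22}. Take the reset noise $\cE=(1-q)\,\id+q\cR$ and the oracle $\cN(\cG)=\cE\circ\cG$. Then $\varphi=q$, $\chi=q(d-1)$ and $\cE^{-1}=(\id-q\cR)/(1-q)$.

The functional $w(\cG)=\langle0|\cG(\one-|0\rangle\langle0|)|0\rangle$ takes values in $[0,r]$ on $\sC_r$, while $w(\cE^{-1})=-q(d-1)/(1-q)$. The negative coefficients of any QPD of $\cE^{-1}$ over $\sC_r$ therefore have total weight at least $q(d-1)/r$. So every QPD with a discarded ancilla has
\[
\gamma\ge1+\frac{2(d-1)}r\,q=1+\frac{2\chi}r .
\]
In particular, the term $2\chi/r$ in~\eqref{eq:disc} is necessary. For a two-qubit gate, any output of the original algorithm has $\gamma\ge1+3q$, whereas one measured ancilla achieves $\gamma=1+2q+O(q^{3/2})$. For fixed $d$ and $q\to0$, the ratio of the two values of $\gamma-1$ is at least $(d-1)/2$.

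\section{Discussion}
One ancilla qubit, measured once and without feed-forward, is enough to cancel arbitrary weak gate noise at the optimal first-order sampling cost. This remains true when the correction circuits are themselves noisy. If the ancilla is discarded, the additional cost is governed by the non-unitality of the map. It amounts to a factor of exactly $2d/r-1$ in the worst case and stays bounded for unital channels.

Our results are analytical, and we have not evaluated them on device noise models. They assume local Markovian noise and exact tomography. The sampled circuits are general unitaries on the data qubits and the ancilla, so their depth can be large for more than a few qubits. This enters the bounds through $\theta$, and at present error rates the term $O(\eps\sqrt\theta)$ need not be negligible. Optimality is shown for hardware that attaches the same noise to every circuit. A device that offers a better circuit for $\cU$ may of course do better.

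The constants in Theorems~\ref{thm:sdp} and~\ref{thm:channels} have not been optimized. It would be interesting to know whether every unital channel has a QPD into unitaries with $\gamma\le3$, which would match our lower bound.

\appendix
\section{Decompositions without an ancilla}\label{app:unitary}
We prove the upper bound in Theorem~\ref{thm:sdp}(c). Let $\Pi(\cF)=(\id-\cD)\circ\cF\circ(\id-\cD)$. The hypotheses give $\cF=f\cD+\Pi(\cF)$. By Lemma~\ref{lem:pairs} it suffices to show $\gamma_1(\Pi([A;B]))\le17/4$ for unitaries $A,B$.

Diagonalize $A^\dagger B=\sum_je^{2\iu\alpha_j}e_je_j^\dagger$ and put $h_j=e^{\iu\alpha_j}Ae_j$. In~\eqref{eq:polar} we then have $K_+=\sum_j\cos\alpha_j\,h_je_j^\dagger$ and $K_-=-\iu\sum_j\sin\alpha_j\,h_je_j^\dagger$. For a real matrix $M$ let $\cK_M=\sum_{ij}M_{ij}[h_ie_j^\dagger]$. If $M$ is doubly stochastic, then $\cK_M\in\sC_1$, by Birkhoff's theorem and an average over random signs.

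With independent uniform signs $z_j$, the operators
\[
U_+=\sum_j(\cos\alpha_j+\iu z_j\sin\alpha_j)h_je_j^\dagger,\qquad
U_-=\sum_j(\sin\alpha_j+\iu z_j\cos\alpha_j)h_je_j^\dagger
\]
are unitary. They satisfy $\Ex[U_+]=[K_+]+\cK_{\mathrm{diag}(\sin^2\alpha)}$ and $\Ex[U_-]=[K_-]+\cK_{\mathrm{diag}(\cos^2\alpha)}$. Put $x_j=\cos2\alpha_j$ and let $\bar x$ be the mean of the $x_j$. The map $\Pi$ fixes differences of unital channels, and it subtracts the row and column means from the matrix of a map $\cK$. Therefore
\[
\Pi([A;B])=\Ex[U_+]-\Ex[U_-]+\cK_M,\qquad M_{ij}=x_i\delta_{ij}-\frac{x_i+x_j-\bar x}d .
\]
It remains to show $\gamma_1(\cK_M)\le9/4$. By convexity we may assume $x\in\{\pm1\}^d$, and by changing the overall sign also $\bar x\ge0$.

The matrix $M$ is symmetric with zero row sums. Hence its entrywise positive and negative parts $M_\pm$ have the same row sums $m_i$. If $x_i=-1$, only the diagonal entry of row $i$ can be negative, and $m_i\le1$. If $x_i=1$, the diagonal entry is at most $1$, and the only other entries that can be positive are $d(1-\bar x)/2$ entries equal to $\bar x/d$. So $m_i\le1+\bar x(1-\bar x)/2\le9/8$. Adding $\mathrm{diag}(9/8-m_i)$ to both $M_\pm$ writes $M$ as $9/8$ times a difference of two doubly stochastic matrices. \qed

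\section{Domination by low-rank channels}\label{app:dom}
Here and in Appendix~\ref{app:weak}, the $g_a$ are independent random variables that take finitely many values and have the moments of a standard complex Gaussian up to order six. Gauss--Hermite quadrature provides such variables.

We prove Lemma~\ref{lem:dom}. Assume $\Theta\ne0$, and put $\mu=\mu(\Theta)$ and $\lambda=\nu(\Theta)/r$, so that $t=\mu+\lambda$. For an operator $X:\C^d\to\C^d\otimes R$ depending on $g$, define the norm
\[
|X|=\max\big\{\norm{\Ex X^\dagger X}/\mu,\ \norm{\Ex XX^\dagger}/\lambda\big\}^{1/2}.
\]
Its linear part is $\ell(X)=\sum_ag_a\,\Ex(\bar g_aX)$. By orthogonality, $|\ell(X)|\le|X|$ and $\Ex[X]=\Ex[\ell(X)]+\Ex[X-\ell(X)]$.

Let $Y=\sum_ag_ay_a$ with $|Y|\le1$. Wick's formula gives
\[
\Ex(Y^\dagger Y)^2=\Big(\sum_ay_a^\dagger y_a\Big)^2+\sum_{a,b}y_a^\dagger y_by_b^\dagger y_a\le t\mu\one ,
\]
and in the same way $\Ex(YY^\dagger)^2\le t\lambda\one$. Let $Y'$ be $Y$ with its singular values capped at $\sqrt t/2$. Then $\norm{Y'}\le\sqrt t/2$ and $|Y'|\le1$. Since $\max\{x-\sqrt t/2,0\}\le x^2/(2\sqrt t)$, the difference $Y''=Y-Y'$ satisfies $Y''^\dagger Y''\le(Y^\dagger Y)^2/(4t)$ and $Y''Y''^\dagger\le(YY^\dagger)^2/(4t)$. Hence $|Y-\ell(Y')|=|\ell(Y'')|\le1/2$.

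Apply the same step to $2(Y-\ell(Y'))$, continue, and sum the resulting geometric series. We obtain $X$ with
\[
\ell(X)=Y,\qquad\norm{X}\le\sqrt t\ \text{ for every value of }g,\qquad|X|\le2 .
\]
Now take the $y_a$ from~\eqref{eq:lift}, so that $\Ex[Y]=\Theta$ and $|Y|=1$. Apply Lemma~\ref{lem:complete}(c) to $X/\sqrt t$ and average. This gives $\Psi\in\sC_r$ and random states $\sigma\le2\omega$ with
\[
t\Psi-\Theta=\Ex[X-Y]+\Ex\,\cM(t\one-X^\dagger X,\sigma).
\]
Both terms are CP. On the input $\one$, the first is at most $\tr_R\Ex XX^\dagger\le4r\lambda\one=4\nu(\Theta)\one$. The second is at most $2\norm{\Ex(t\one-X^\dagger X)}\one\le2\mu(\Theta')\one$. \qed

\section{Lower bound for unital channels}\label{app:lower}
We use the fermionic example of Haagerup and Itoh~\cite{HI95}. Take $n=2m+1\ge r$ modes, and let $c_1,\dots,c_n$ be the creation operators from the $m$-particle space to the $(m+1)$-particle space. Both spaces have dimension $d=\binom nm$, and we identify them with $\C^d$. We have
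\[
\sum_ic_i^\dagger c_i=\sum_ic_ic_i^\dagger=(m+1)\one,\qquad\tr[c_i^\dagger c_j]=\delta_{ij}\frac{d(m+1)}n .
\]
So $\Phi=\sum_i[c_i]/(m+1)$ is a unital channel. The formula $w(\sum_j[K_j])=d^{-2}\sum_{i,j}|\tr[c_i^\dagger K_j]|^2$ defines a linear functional that is nonnegative on CP maps, and $w(\Phi)=(m+1)/n>1/2$.

For an isometry $V:\C^d\to\C^d\otimes R$, the number $\sqrt{w([V])}$ is the maximum of $|\tr[C^\dagger V]|/d$ over $C=\sum_{ij}\alpha_{ji}\,c_i\otimes|j\rangle$ with $\sum|\alpha_{ji}|^2=1$. It is thus at most the maximum of $\norm{C}_1/d$. By a singular value decomposition of $\alpha$ and a change of modes, $C^\dagger C=\sum_{j=1}^rp_jc_j^\dagger c_j$ for a probability vector $p$. Here $c_j^\dagger c_j$ projects onto the states in which mode $j$ is empty. Hence $\norm{C}_1/d=\Ex(\sum_jp_jb_j)^{1/2}$, where $b_j$ indicates that $j$ is missing from a uniformly random $m$-subset of the modes. This expression is concave and symmetric in $p$, so it is largest for uniform $p$.

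As $m\to\infty$, the $b_j$ become independent fair bits. Let $Z=\frac2r\sum_jb_j$ in this limit. A decomposition $\Phi=a\cG_+-(a-1)\cG_-$ over $\sC_r$ needs $a\,w(\cG_+)\ge w(\Phi)$. Therefore
\[
\liminf_{m\to\infty}\gamma_r(\Phi)\ge\frac2{(\Ex\sqrt Z)^2}-1 .
\]
For $r=1$ the right-hand side is $3$. In general $Z\in[0,2]$ has mean $1$ and variance $1/r$. On this interval $\sqrt z\le(1+z)/2-(z-1)^2/12$. Thus $\Ex\sqrt Z\le1-1/(12r)$, and the right-hand side is at least $1+1/(3r)$. \qed

\section{Weak jumps}\label{app:weak}
We prove Lemma~\ref{lem:weak}. For a random $d\times d$ matrix $x$ let $\norm{x}_{\rm rc}^2=\norm{\Ex x^\dagger x}+\norm{\Ex xx^\dagger}$. For every $c>0$ we have $\frac12(c[x]+c^{-1}[y])\ge\pm[x;y]$. Optimizing over $c$ gives
\begin{equation}\label{eq:cs}
\beta_1(\Ex[x;y])\le\norm{x}_{\rm rc}\norm{y}_{\rm rc}.
\end{equation}
The map in the lemma is the average of three maps of the same form, each containing only one of $3H$, $3\Theta_+$ and $3\Theta_-$. We may therefore treat these terms separately.

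For the Hamiltonian term, write $e^{\iu H}=\one+Z$. Then $\norm{Z}\le\kappa$ and $\norm{Z-\iu H}\le\kappa^2/2$. We have
\[
[e^{\iu H}]-\id-\iu\,\ad_H=2[Z-\iu H;\one]+[Z],
\]
which has $\beta_1=O(\kappa^2)$ by~\eqref{eq:cs}.

For a jump term $\pm\Theta$ with $\Theta=\sum_a[L_a]$ and $Q=\Theta^\dagger(\one)$, put $X=\sum_ag_aL_a$. We claim that
\begin{equation}\label{eq:moments}
\norm{\Ex(X^\dagger X)^k}\le k!\,\kappa^k\quad\text{and}\quad\norm{\Ex(XX^\dagger)^k}\le k!\,\kappa^k\qquad(k\le3).
\end{equation}
The argument is that of Buchholz~\cite{Buchholz01}. Wick's formula produces $k!$ pairings. A non-crossing pairing has norm at most $\kappa^k$, by repeated use of $\norm{\sum L_a^\dagger ML_a}\le\kappa\norm{M}$ and $\norm{\sum L_aML_a^\dagger}\le\kappa\norm{M}$. The only crossing pairing of $X^\dagger X$ occurs for $k=3$ and equals $\sum_{abc}(L_a^\dagger L_bL_c^\dagger)(L_aL_b^\dagger L_c)$. The inequality $\norm{\sum u_iv_i}^2\le\norm{\sum u_iu_i^\dagger}\norm{\sum v_i^\dagger v_i}$ reduces it to two non-crossing ones. The same applies to $XX^\dagger$, which proves~\eqref{eq:moments}.

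Let $y=X^\dagger X/4$ and define
\[
K_0=(\one-y)(\one+y)^{-1},\qquad K_1=X(\one+y)^{-1}.
\]
Since $(\one-y)^2+4y=(\one+y)^2$, these operators form an instrument. Put $\cG=\Ex([K_0]\pm[K_1])$, which lies in $\sS$, and in $\sC_2$ for the upper sign. Let
\[
Z=\one-K_0=2y(\one+y)^{-1},\qquad Z'=2y-Z=2y^2(\one+y)^{-1},\qquad T=X-K_1 .
\]
Using $\Ex\,2y=Q/2$, $\Ex[X]=\Theta$ and $[X]-[K_1]=[T;X+K_1]$, we find
\[
\cG-\big(\id\pm\Theta-[Q;\one]\big)=2[\Ex Z';\one]+\Ex[Z]\mp\Ex[T;X+K_1].
\]
We have $0\le Z'\le2y^2$ and $Z^2\le4y^2$. Moreover $T^\dagger T\le(X^\dagger X)^3/16$, $TT^\dagger\le(XX^\dagger)^3/16$ and $\norm{K_1}_{\rm rc}\le\norm{X}_{\rm rc}$. By~\eqref{eq:moments},
\[
\norm{\Ex Z'}=O(\kappa^2),\quad\norm{Z}_{\rm rc}=O(\kappa),\quad\norm{T}_{\rm rc}=O(\kappa^{3/2}),\quad\norm{X+K_1}_{\rm rc}=O(\kappa^{1/2}).
\]
By~\eqref{eq:cs}, each of the three terms has $\beta_1=O(\kappa^2)$. \qed

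\end{document}
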